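# Storage of rare-earth spins beyond the dipolar limit in thin films

Claude

*Autonomous unpublished manuscript*

## Abstract

Rare-earth spins in micrometer-thin garnet films can be as coherent as in the parent crystal. They also inherit its dipolar limit. An anisotropic g-tensor gives the interaction between ions a Heisenberg part, which standard global pulse sequences cannot remove. In this work, we show theoretically that a film can pass this limit. A mirrored train of global pulses with random phases, applied in a field gradient across the film, decouples all ions of one orientation at once. We prove a bound on the storage error under the full many-body dynamics. The guaranteed storage time grows linearly with the gradient, and hence inversely with the thickness at fixed microwave bandwidth. We also prove that no global control passes the limit below a threshold gradient of the same order. Static inhomogeneous broadening can replace the gradient at the cost of one logarithm. No experiment or simulation is reported.

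## Introduction

Thin crystalline films allow rare-earth ions to be placed in small optical cavities and read out individually. Chai *et al.* recently lifted 1.22 μm films from a Ce:YAG crystal by ion implantation [1]. They measured a Hahn echo time of 194 ns, against 197 ns in the parent crystal, and reached 297 ns with the WAHUHA sequence. Much longer times are possible when a spin sees mainly an off-resonant bath. Dynamical decoupling gives 2 ms for a single cerium ion in bulk YAG [2], and millisecond times have been reported for erbium [3].

Resonant neighbors are harder to remove. They are flipped together with the ion of interest, which causes instantaneous diffusion [4]. WAHUHA cancels their coupling for isotropic spins [5], but the Heisenberg part of an interaction is invariant under global rotations [6]. Merkel, Cova Fariña and Reiserer showed that this part is nonzero for any anisotropic g-tensor, and measured the resulting ceiling of about 2.5 μs in Er:YSO [7]. Separate control of a few subensembles leaves the same obstruction within each of them [8]. The storage time therefore remains of the order of the inverse dipolar rate, in a film as in a bulk crystal.

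These arguments assume that the ions rotate identically. Gradients combined with global pulses have been proposed to avoid this assumption in regular arrays, both to filter couplings [9] and, closest to our work, to reduce Ising couplings [10]. A doped film is different, because its couplings and detunings are random and its ions can be arbitrarily close together. In this work, we combine the gradient idea with random driving [11,12] and an echo. To our knowledge, this gives the first proof of an unbounded gain over the limit of Ref. [7] in a disordered many-body ensemble. The proof adapts energy estimates for Markov processes [13,14], and the disorder average uses resonance counting [15].

## Results

We consider ions of one crystallographic orientation in a film of thickness $d$. The lateral size is finite and does not enter the bounds. In the rotating frame, with $\hbar=1$, the secular Hamiltonian is

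$$
H=\sum_{j<k}\left[F_{jk}(S_j^xS_k^x+S_j^yS_k^y)+I_{jk}S_j^zS_k^z\right]+\sum_j(s\,\delta_j+B_j)S_j^z+H_B .\tag{1}
$$

The couplings $F$ and $I$ fall as $r^{-3}$. Their Heisenberg part is [7]

$$
J=\frac{2F+I}{3}=\frac{D\,q(\hat r)}{r^3},\qquad q=\frac13\sum_a g_a^2(1-3\hat r_a^2),\qquad D=\frac{\mu_0\mu_B^2}{4\pi\hbar}.\tag{2}
$$

We also write $m^2=2F^2+I^2$. A gradient normal to the film gives the detunings $\delta_j=G\zeta_j$, where $\zeta_j$ is the depth and $s=\pm1$ is the polarity.

The bath may contain nuclei, other cerium orientations, implantation defects and surface spins. Its Hamiltonian $H_B$ is arbitrary and may depend on $s$. We assume only that each bath operator $B_j$ has an rms value of at most $b$. Pulses are ideal and instantaneous, and spin-lattice relaxation is neglected.

Any one ion, labeled 0, holds a qubit, and all other spins are maximally mixed. This also describes the case where every ion stores an independent random state. Let $C$ be the retrieved contrast, averaged over three axes and over the random pulses. The storage error is the process infidelity $\mathcal E=\tfrac34(1-C)$. This single-ion quantity is the relevant one for individually addressed ions. It differs from the total magnetization, which Heisenberg coupling conserves.

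The sequence for a storage time $T$ has three steps.

1. Choose the initial polarity at random, and apply a uniformly random global rotation.
2. For a time $T/2$, apply pulses with a fixed flip angle $0<\theta\le\pi/2$ and independent uniform phases. They occur at Poisson times of rate $\nu/(1-\cos\theta)$. At independent Poisson times of rate $\mu$, apply a $\pi$ pulse and reverse the polarity.
3. Apply a $\pi$ pulse $X$ about the $x$ axis. Replay steps 1 and 2 backwards with the same delays and polarities, replacing each rotation $P$ by $XP^{-1}X^{-1}$. Finish with $X^{-1}$.

Between the pulses, ions at different depths precess by different angles. Their relative orientation performs a random walk, which averages out even the Heisenberg coupling. Step 3 undoes the single-ion motion for every detuning, so the positions need not be known. Step 1 makes the contrast equal for all input states. Without a bath one can take $\mu=0$, and the gradient is then static.

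**Theorem 1.** *For any arrangement of the ions with $\delta_j\ne\delta_0$ for $j\neq0$,*

$$
\mathcal E\le\frac{T\sum_jI_{0j}^2}{4(1+\cos\theta)\nu}
+\frac98\sum_j\frac{J_{0j}^2}{(\delta_j-\delta_0)^2}\left[4+\nu T+\frac T\nu\left(\tfrac32h_0^2+h_j^2\right)\right]+\frac{b^2T}{\mu},\tag{3}
$$

*where $h_0^2=\sum_km_{0k}^2$ and $h_j^2=\sum_{k\ne0,j}m_{jk}^2$.*

No cluster expansion or average-Hamiltonian approximation is used. The bath enters only through $b$. Fabrication damage can therefore affect the required $\pi$-pulse rate, but not the attainable bound.

We next use the usual model of dilute doping, in which the other ions form a Poisson process of density $\rho$. For each coupling $\kappa=I,J,m$, let $\Gamma_\kappa=\frac{4\pi\rho}{3}\langle r^3|\kappa|\rangle$, where the brackets denote an angular average. These rates are of order $\rho D$.

**Theorem 2.** *Suppose that, for some $0<\alpha<1$ and all $y>0$, the mean number of ions with $|J_{0j}/(\delta_j-\delta_0)|>y$ is at most $(y_0/y)^\alpha$. Then the mean error obeys*

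$$
\bar{\mathcal E}\le\Gamma_I\sqrt{\frac{T}{(1+\cos\theta)\nu}}
+\frac{2y_0^\alpha}{2-\alpha}\left[\tfrac32(3+\nu T)\right]^{\alpha/2}\left[1+\frac{(2\Gamma_m/\nu)^\alpha}{1-\alpha}\right]
+\frac{5\Gamma_m}{\nu}+\frac{b^2T}{\mu}.\tag{4}
$$

The last term vanishes at large $\mu$, and we now study the dipolar limit $B_j=0$. Let $T_\epsilon$ be the longest time such that every shorter storage time can be achieved with mean error at most $\epsilon<1$. Define

$$
T_0=\frac{\epsilon}{\rho D},\qquad \Lambda=\frac GD\left(\frac\epsilon\rho\right)^{4/3}.
$$

Here $T_0$ is the dipolar time scale of standard sequences. Below, $c$ and $K$ denote small and large positive constants that depend only on the g-tensor.

**Theorem 3.**

*(a) If $\Lambda\ge K$, the sequence above achieves*

$$
T_\epsilon\ge c\,\Lambda T_0=c\,\frac{\epsilon^{7/3}G}{D^2\rho^{7/3}}.\tag{5}
$$

*(b) Let the g-tensor be anisotropic, and let $\Lambda\le c$, $\epsilon\le c$ and $d\ge K(\epsilon/\rho)^{1/3}$. For an ion away from the lateral edges, $T_\epsilon\le KT_0$ under every global drive and every time-dependent gradient of magnitude at most $G$.*

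*(c) Suppose instead that there is no gradient, and that the detunings are static and independent, with probability density at most $1/(2W)$. Put $L=\max\{4,\ln(\rho d^3/\epsilon)\}$. If $W\ge KL^2\rho D/\epsilon$, the sequence with $\mu=0$ achieves*

$$
T_\epsilon\ge c\,\frac{\epsilon^2W}{L\rho^2D^2}.\tag{6}
$$

Parts (a) and (b) locate the threshold gradient up to a constant factor. At $G=0$, part (b) extends the first-order obstruction of Ref. [7] to arbitrary pulse sequences. Part (c) passes that obstruction with global pulses in a uniform static field.

The thickness enters through the spread of frequencies $Gd$. If this spread must fit within a bandwidth $\Omega$, then $\Lambda=d_c/d$, where

$$
d_c=\frac\Omega D\left(\frac{\epsilon}{\rho}\right)^{4/3}.\tag{7}
$$

A crystal much thicker than $d_c$ cannot pass the dipolar limit in this way. A much thinner film gains a factor of at least $c\,d_c/d$. The film of Ref. [1] admits a gradient about 400 times larger than its 0.5 mm parent crystal.

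The table evaluates Eq. (4) for site 2 of Ref. [1], with $\theta=\pi/3$. The comparison is the instantaneous-diffusion echo time $T_{\rm ID}=4/(\pi\Gamma_I)$ [4,7]. This time refers to transverse states, and it is three times longer if the protected longitudinal state is averaged in.

| Ce fraction | Gradient (T/m) | $\nu$ (s⁻¹) | $T_{\rm ID}$ | Time with guaranteed $C\ge1/e$ |
|---|---|---|---|---|
| 10 ppm | $1.0\times10^5$ | $4.0\times10^6$ | 0.25 ms | 3.8 ms |
| 1 ppm | $2.1\times10^4$ | $1.3\times10^6$ | 2.5 ms | 250 ms |

The second gradient spreads the resonance over 0.33 GHz in a 1.22 μm film, and over 130 GHz in the parent crystal.

These entries concern the Ce–Ce interaction alone. They are not predictions for the sample of Ref. [1]. At its 0.1% doping, the gain in the first row would require an impractical $5\times10^7$ T/m. In YAG, the worst-case term $b^2T/\mu$ is also too large to certify these times against the aluminum bath at realistic pulse rates. Spin-lattice relaxation, 4.5 ms in Ref. [2], would have to be slowed as well.

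## Conclusion

We have shown that bulk-like coherence is not the ceiling for rare-earth spins in thin films. Global pulses and a gradient remove the full dipolar interaction, including its Heisenberg part. The guaranteed gain grows linearly with the gradient, above a threshold that is optimal up to a constant factor.

Dilute films that are thinner than one micrometer, in hosts with few nuclear spins, are the natural setting for a test. Finite pulse widths and pulse errors remain to be analyzed. We have not shown that linear growth above the threshold is optimal.

*Supporting information.* The sections below contain all proofs and the arithmetic for the table.

## Supporting Information

### The frame of the stored ion

Let $V(t)$ be the propagator of ion 0 under the pulses and its detuning alone. We transform every ion by this same rotation. Write $V^\dagger S^zV=\mathbf e\cdot\mathbf S$, $\mathbf n=s\mathbf e$ and $\Delta_j=\delta_j-\delta_0$. Equation (1) becomes

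$$
H(\mathbf n,s)=\sum_{j<k}\mathbf S_j\cdot M_{jk}\mathbf S_k+\sum_j\Delta_j\,\mathbf n\cdot\mathbf S_j+s\sum_jB_j\,\mathbf n\cdot\mathbf S_j+H_B ,\tag{S1}
$$

where $M=J\mathbb 1+(I-F)Q$ and $Q=\mathbf n\mathbf n^T-\mathbb 1/3$. The Frobenius norm of $M$ is $m$.

Free precession leaves $\mathbf e$ fixed. A $\theta$ pulse moves $\mathbf n$ to a uniformly random point at angle $\theta$ from it. A $\pi$ pulse of step 2 reverses both $\mathbf e$ and $s$, so it leaves $\mathbf n$ fixed. During the first half, $\omega=(\mathbf n,s)$ is therefore a stationary reversible Markov process with uniform distribution. Let $\mathcal L$ be its generator.

Averaging over a circle of angular radius $\theta$ multiplies a spherical harmonic of degree $l$ by $P_l(\cos\theta)$. On functions even in $s$, the eigenvalues of $-\mathcal L$ for $l=1,2,3$ are thus

$$
\lambda_1=\nu,\qquad\lambda_2=\tfrac32(1+\cos\theta)\nu,\qquad\lambda_3\ge\nu .
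$$

The last inequality follows from $P_3(x)\le x$ on $[0,1]$. On functions odd in $s$, we have $-\mathcal L\ge2\mu$.

Conjugation by $X$ inverts free precession. Step 3 therefore gives $V(T-t)=XV(t)$ for $t<T/2$, and the complete single-ion propagator is the identity. The state of the process at $T-t$ is $(-\mathbf n(t),s(t))$. By reversibility, the two halves have the same distribution.

For triples of Hermitian operators, define

$$
\langle Y,Z\rangle=\tfrac13\sum_a\mathbb E\,\mathrm{tr}(Y^aZ^a)/\mathrm{tr}\,\mathbb 1 .
$$

With $f=\boldsymbol\sigma_0$ and the propagator $U$ of Eq. (S1), we have $2(1-C)=\|U^\dagger fU-f\|^2$. Let $C_h$ be the corresponding contrast for one half. The triangle inequality and unitary invariance give $1-C\le4(1-C_h)$, so

$$
\mathcal E\le3(1-C_h).\tag{S2}
$$

### The storage error for a fixed arrangement

Let $\mathcal AY=i[H(\omega),Y]$. This map is antisymmetric. The conditional average $\psi_t(\omega)=\mathbb E[U_t^\dagger fU_t\mid\omega(0)=\omega]$ obeys $\partial_t\psi=(\mathcal A+\mathcal L)\psi$, with $\psi_0=f$. At $t=T/2$, we have $C_h=\langle f,\psi_t\rangle$.

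**Lemma.** *Let $u(\omega)$ be orthogonal to $f$, and suppose that $w=\mathcal A(f+u)-\mathcal Lu$ has zero mean over $\omega$. Put $\Sigma=\langle w,(-\mathcal L)^{-1}w\rangle$. Then $1-C_h\le2\|u\|^2+\Sigma t$.*

*Proof.* Write $N=\|\psi_t\|$. Antisymmetry of $\mathcal A$ gives

$$
\int_0^t\langle\psi,-\mathcal L\psi\rangle\,dt'=\tfrac12(1-N^2).
$$

Since $\mathcal Lf=0$, we also have $\partial_t\langle f+u,\psi\rangle=-\langle w,\psi\rangle$. Hence

$$
1-C_h=\langle u,\psi_t\rangle+\int_0^t\langle w,\psi\rangle\,dt'
\le\|u\|\sqrt{N^2-C_h^2}+\sqrt{\Sigma t/2}\,\sqrt{1-N^2}.
$$

The first bound uses $u\perp f$. The second uses $|\langle w,\psi\rangle|^2\le\Sigma\langle\psi,-\mathcal L\psi\rangle$ and the Cauchy–Schwarz inequality in time. One more application of that inequality gives

$$
(1-C_h)^2\le(\|u\|^2+\Sigma t/2)(1-C_h^2).
$$

The claim follows because $1+C_h\le2$. ∎

With Eq. (S2), the lemma yields

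$$
\mathcal E\le6\|u\|^2+\tfrac32\Sigma T.\tag{S3}
$$

For any real matrix $R$, Pauli orthogonality gives $\|(R\mathbf S_j)\times\boldsymbol\sigma_0\|^2=\|R\|_F^2/6$. Terms of this form with different $j$ are orthogonal. We choose

$$
u=\sum_ju_j,\qquad u_j=\frac{3J_{0j}}{2\Delta_j}(\mathbf n\times\mathbf S_j)\times\boldsymbol\sigma_0,\qquad\|u_j\|^2=\frac{3J_{0j}^2}{4\Delta_j^2}.
$$

Then $u\perp f$ and $\mathcal Lu=-\nu u$.

Split $\mathcal A=\mathcal A_{dd}+\mathcal A_\Delta+\mathcal A_B$ according to the first three terms of Eq. (S1). The term $H_B$ commutes with both $f$ and $u$. Using $\mathbf n\times(\mathbf n\times\mathbf S)=(Q-\tfrac23)\mathbf S$, we find

$$
\mathcal A_{dd}f=\sum_j(M_{0j}\mathbf S_j)\times\boldsymbol\sigma_0,\qquad
\mathcal A_\Delta u=\sum_jJ_{0j}\left[(\tfrac32Q-1)\mathbf S_j\right]\times\boldsymbol\sigma_0 .
$$

The Heisenberg terms cancel in the sum, and $I-F+\tfrac32J=\tfrac32I$. Thus $w=w_1+w_2+w_3$, where

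$$
w_1=\tfrac32\sum_jI_{0j}(Q\mathbf S_j)\times\boldsymbol\sigma_0,\qquad
w_2=\nu u+\mathcal A_{dd}u,\qquad
w_3=sB_0\,\mathbf n\times\boldsymbol\sigma_0+\mathcal A_Bu .
$$

The term $w_1$ has $l=2$, the term $w_2$ has $l=1,3$, and both are even in $s$. The term $w_3$ is odd in $s$. All three have zero mean and lie in orthogonal invariant subspaces of $\mathcal L$, so their contributions to $\Sigma$ add.

*First term.* Since $\|Q\|_F^2=2/3$, we have $\|w_1\|^2=\sum_jI_{0j}^2/4$. Its contribution is $\sum_jI_{0j}^2/[6(1+\cos\theta)\nu]$.

*Second term.* Antisymmetry gives $\langle u,\mathcal A_{dd}u\rangle=0$. The contribution is therefore at most $\nu\|u\|^2+\|\mathcal A_{dd}u\|^2/\nu$. We divide $\mathcal A_{dd}u$ into two orthogonal parts.

The bond $(0,j)$ has eigenvalues $I/4$, $I/4$ and $-I/4\pm F/2$, whose spread is at most $m_{0j}/\sqrt2$. Its action on $u_j$ has norm at most $m_{0j}\|u_j\|/\sqrt2$. The sum of these terms over $j$ has squared norm at most $h_0^2\|u\|^2/2$.

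A bond $(0,k)$ or $(j,k)$, with $k\ne0,j$, replaces one spin operator $\boldsymbol\sigma$ in $u_j$ by $(M\mathbf S_k)\times\boldsymbol\sigma$. The result has norm at most $m\|u_j\|/2$, where $m$ belongs to that bond. It is traceless on each of the sites $0,j,k$, so different triples are orthogonal. Each triple receives four such terms. Their sum has squared norm at most four times the sum of their squared norms.

Adding the two parts gives

$$
\|\mathcal A_{dd}u\|^2\le\sum_j\|u_j\|^2\left(\tfrac32h_0^2+h_j^2\right).
$$

*Third term.* The bath acts on $u_j$ through $B_0$ and $B_j$, so $\|\mathcal A_Bu\|\le2b\|u\|$. The two parts of $w_3$ are orthogonal, and hence $\|w_3\|^2\le b^2(\tfrac23+4\|u\|^2)$. If $\|u\|^2>1/6$, the right side of Eq. (3) exceeds one and there is nothing to prove. Otherwise, the contribution is at most $2b^2/(3\mu)$.

Substituting the three contributions into Eq. (S3) proves Theorem 1. Without a bath $w_3=0$, and the proof also holds for $\mu=0$. ∎

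### The average over dopant positions

The mean number of neighbors with $|\kappa|>y$ is at most $\Gamma_\kappa/y$. Integrating this tail gives

$$
\mathbb E\sum_j\min(1,a^2\kappa_{0j}^2)\le\int_0^1\frac{a\Gamma_\kappa}{\sqrt v}\,dv=2a\Gamma_\kappa .\tag{S4}
$$

Let $h$ be the root of the sum of $m^2$ over the neighbors of one ion, even in an infinite crystal. Since $\Pr(h>y)\le\mathbb E\min(1,h^2/y^2)$, it follows that

$$
\Pr(h>y)\le\frac{2\Gamma_m}{y},\qquad\mathbb E\,h^\alpha\le\frac{(2\Gamma_m)^\alpha}{1-\alpha}.\tag{S5}
$$

Because $\mathcal E\le1$, each summand of Eq. (3) may be capped at one. Equation (S4) then gives the first term of Eq. (4). The event $h_0^2>2\nu^2/9$ has probability below $5\Gamma_m/\nu$, which gives the third term. Outside this event, the $j$th summand of the second sum in Eq. (3) is at most

$$
(J_{0j}/\Delta_j)^2A^2(1+h_j^2/\nu^2),\qquad A^2=\tfrac32(3+\nu T).
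$$

Given ion $j$, the remaining ions still form a Poisson process, by the Mecke formula [16]. Filling the space outside the film with further Poisson points can only increase $h_j$. The enlarged variable $h$ has a distribution independent of the position and detuning of ion $j$. The same tail integration therefore bounds the mean of the capped sum by

$$
\frac{2}{2-\alpha}(y_0A)^\alpha\,\mathbb E(1+h^2/\nu^2)^{\alpha/2}.
$$

Using $(1+x^2)^{\alpha/2}\le1+x^\alpha$ and Eq. (S5) proves Theorem 2. ∎

*Gradient.* Let $\chi$ be the cosine of the angle between $\mathbf r$ and the film normal. The condition $|J/\Delta|>y$ reads $r^4<D|q|/(Gy|\chi|)$. Theorem 2 thus applies with $\alpha=3/4$ and

$$
y_0^{3/4}=\frac{4\pi\rho}{3}\left(\frac DG\right)^{3/4}\beta,\qquad\beta=\left\langle|q/\chi|^{3/4}\right\rangle<\infty .\tag{S6}
$$

Take $\nu=\Lambda/T_0$ and $T\le c\Lambda T_0$. For $\Lambda\ge1$, the three dipolar terms of Eq. (4) are bounded by constant multiples of

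$$
\epsilon\sqrt c,\qquad\epsilon\,(3/\Lambda^2+c)^{3/8},\qquad\epsilon/\Lambda .
$$

Their sum is below $\epsilon$ for small $c$ and large $\Lambda$. This proves Theorem 3(a).

*Static broadening.* Take $\alpha=1-1/L$, and let $q_*=\max|q|$. An ion at distance $r$ has $|J/\Delta|>y$ with probability at most

$$
\min\left(1,\frac{|J|}{Wy}\right)\le\left(\frac{q_*D}{Wyr^3}\right)^\alpha .
$$

The part of a sphere of radius $r$ inside the film has area at most $\min(4\pi r^2,2\pi rd)$. Therefore

$$
\int_{\rm film}r^{-3\alpha}d^3r\le d^{3/L}\left(\frac{4\pi L}{3}+\frac{2\pi}{3\alpha-2}\right)\le11L\,d^{3/L},
$$

and we may take $y_0^\alpha=11L\rho d^{3/L}(q_*D/W)^\alpha$.

Choose $\nu=W/L$ and $T=c\epsilon^2W/(L\rho^2D^2)$. For large $K$, we have $\nu T\ge3$ and $2\Gamma_m/\nu\le1/L$. The last bracket in Eq. (4) is then at most $1+L^{1/L}<3$. Moreover,

$$
(y_0A)^\alpha\le11\left(q_*\sqrt{3c}\right)^\alpha\epsilon\,(L\rho d^3/\epsilon)^{1/L},
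$$

and the last factor is below 4 by the choice of $L$. The other two terms are bounded by constant multiples of $\epsilon\sqrt c$ and $\epsilon/K$. Equation (4) increases with $T$, so shorter times are covered too. This proves Theorem 3(c). ∎

### The limit below the threshold gradient

First consider two isolated ions with equal detunings, under any global drive. The drive and the traceless part of the interaction annihilate the singlet and are traceless on the triplet. Up to a phase, the propagator at time $t$ is

$$
P_{\rm singlet}+e^{-iJt}R,
$$

where $R\in SU(3)$ acts on the triplet. A final correction on ion 0 is included, because it can be applied to both ions without changing the state of ion 0.

Split $\boldsymbol\sigma_0$ into its symmetric and antisymmetric parts under exchange of the ions. The symmetric part contributes at most $1/2$ to the contrast. The antisymmetric components connect the singlet to three orthonormal triplet states. Hence

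$$
C\le\tfrac12+\tfrac16\,\mathrm{Re}\,\mathrm{tr}(e^{-iJt}R).
$$

The three eigenphases of $e^{-iJt}R$, taken in $(-\pi,\pi]$, sum to $-3Jt$ modulo $2\pi$. If $\tfrac12\le|J|t\le1$, at least one of them has modulus at least $\tfrac12$. In that case,

$$
1-C\ge\tfrac16\left(1-\cos\tfrac12\right)>0.02 .\tag{S7}
$$

In an infinite crystal, the region $\tfrac12\le|J|t\le1$ contains $\Gamma_Jt$ ions on average. It lies within the radius $r_t=(2q_*Dt)^{1/3}$ and is symmetric under inversion. If $d\ge2r_t$, at least half of it lies inside the film.

Call an ion $j$ in this region an isolated partner if it is the only ion there and if both $0$ and $j$ have $h\le1/(200t)$ with respect to all other ions. Given $j$, these conditions fail with probability at most $\Gamma_Jt+800\Gamma_mt$, by Eq. (S5). This is below $1/2$ when $\rho Dt$ is small. By the Mecke formula, an isolated partner then exists with probability at least $\Gamma_Jt/4$.

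On this event, remove the couplings between the pair and the other ions, and remove the detuning difference within the pair. The removed terms have normalized Hilbert–Schmidt norm at most $1/(400t)+Gr_t/2$. By Duhamel's formula, $C$ changes by at most $1/200+Gr_tt$.

If $Gr_tt\le1/200$, Eq. (S7) gives $1-C\ge0.01$ on this event. Consequently,

$$
\bar{\mathcal E}\ge\Gamma_Jt/600 .
$$

An anisotropic g-tensor has $\Gamma_J>0$, so this exceeds $\epsilon$ at $t=KT_0$ for large $K$. At that time, $\rho Dt\propto\epsilon$, $r_t\propto(\epsilon/\rho)^{1/3}$ and $Gr_tt\propto\Lambda$. The hypotheses of Theorem 3(b) ensure the three conditions used above. ∎

### Constants for Ce:YAG

We use $(g_x,g_y,g_z)=(1.87,0.91,2.74)$, with the field and the film normal along $y$ [1]. The couplings are

$$
I=\frac{Dg_y^2(1-3\hat r_y^2)}{r^3},\qquad F=\frac{D\left[g_x^2(1-3\hat r_x^2)+g_z^2(1-3\hat r_z^2)\right]}{2r^3},
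$$

with $D=8.16\times10^7\ \mathrm{nm^3\,s^{-1}}$. One sixth of the yttrium sites has the chosen orientation, so a cerium fraction $x$ gives $\rho=2.31x\ \mathrm{nm^{-3}}$. Put $\Gamma_0=4\pi\rho D/3$.

The average $\langle|1-3\chi^2|\rangle=4/(3\sqrt3)$ gives $\Gamma_I=0.637\,\Gamma_0$. The identity

$$
\Big\langle\Big[\sum_ia_i(1-3\hat r_i^2)\Big]^2\Big\rangle=\tfrac65\sum_i(a_i-\bar a)^2
$$

gives $\langle r^6m^2\rangle=17.5D^2$. Hence $\Gamma_m\le4.2\,\Gamma_0$.

With $\phi$ the azimuth about the normal,

$$
q=1.558(3\chi^2-1)+2.005(1-\chi^2)\cos2\phi .
$$

Under the probability weight $\chi^{-3/4}/4$ on $[0,1]$, the second and fourth moments of $\chi$ are $1/9$ and $1/17$. The mean of $q^2$ is then 3.78. Jensen's inequality gives $\beta\le4\times3.78^{3/8}<6.6$.

For $\theta=\pi/3$ and $B_j=0$, Eqs. (4) and (S6) become

$$
\bar{\mathcal E}\le0.521\,\Gamma_0\sqrt{\frac T\nu}+\frac{12.3\,(3+\nu T)^{3/8}}{\lambda^{3/4}}\left[1+4\left(\frac{8.4\Gamma_0}{\nu}\right)^{3/4}\right]+\frac{21\Gamma_0}{\nu},
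$$

where $\lambda=(G/D)(4\pi\rho/3)^{-4/3}$ and $G=g_y\mu_B|\nabla B|/\hbar$.

- At 10 ppm, $\Gamma_0=7.89\times10^3\ \mathrm{s^{-1}}$ and $\lambda=2.2\times10^4$. The three terms are 0.127, 0.298 and 0.042.
- At 1 ppm, $\Gamma_0=789\ \mathrm{s^{-1}}$ and $\lambda=1.0\times10^5$. The three terms are 0.181, 0.275 and 0.013.

Both sums are below $\tfrac34(1-1/e)=0.474$, which gives $C\ge1/e$.
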